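\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Gaussian Eigenfunctions and Spatial Correlations in a Disordered Landau Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenfunctions of a white-noise potential in a high Landau level are locally Gaussian random waves with a slowly varying amplitude, so that Prigodin's two-point distribution holds there without Berry's conjecture as a hypothesis and without a limit on the size of the sample.
\end{abstract}

\maketitle

Prigodin \cite{prig1} found that, in a quantum dot with broken time-reversal invariance, the normalized intensities of an eigenfunction at two points have the joint distribution
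\begin{equation}
P(v_1,v_2)=\frac1{1-f^2}\exp\left(-\frac{v_1+v_2}{1-f^2}\right)I_0\left(\frac{2f\sqrt{v_1v_2}}{1-f^2}\right),
\label{prig}
\end{equation}
where $f$ is the normalized correlation of the two amplitudes. His calculation kept only the zero mode of a sigma model. Srednicki \cite{sred} obtained Eq.~(\ref{prig}), and its time-reversal invariant counterpart \cite{prig2}, by assuming Berry's conjecture \cite{berry} that the eigenfunction is a Gaussian field. Neither argument is a proof for a given Hamiltonian, and both apply only to states that fill the dot evenly. In a larger sample one expects a Gaussian wave times a smooth envelope \cite{mirlin}. Here we prove this local Gaussian law for the standard model of the quantum Hall effect \cite{ando}, in the limit of a high Landau level.

Set the magnetic length to one. The states of the $n$th level are labeled by the vectors $|\psi\rangle$ of an oscillator, with number operator $\cN=a^\dagger a$ and eigenstates $|j\rangle$. For $q\in\mathbb R^2$ let $T_q=\exp(\alpha a^\dagger-\alpha^*a)$ with $\alpha=(q_1+iq_2)/\sqrt2$, so that $T_pT_q=e^{-ip\wedge q/2}T_{p+q}$. The wave function is $\psi(x)=(2\pi)^{-1/2}\langle n|T_x^\dagger|\psi\rangle$. Its wave number and the cyclotron radius both equal $k=\sqrt{2n+1}$. Projecting a unit white noise $V$ onto the level gives, in a suitable unit of energy,
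\begin{equation}
H=\int\frac{dx}{\sqrt{2\pi}}\,V(x)\,T_x|n\rangle\langle n|T_x^\dagger
=\int\frac{dq}{\sqrt{2\pi}}\,\xi(q)F(q)\,T_q .
\end{equation}
Here $F(q)=\langle n|T_q|n\rangle=e^{-q^2/4}L_n(q^2/2)$, and $\xi(q)=\xi(-q)^*$ is a unit complex white noise. We define $H$ on finite combinations of the $|j\rangle$ and take its closure.

Fix points $z_1=0,z_2,\dots,z_r$ in the plane, and put
\begin{equation}
\Psi_i(x)=(2\pi)^{-1/2}\langle w_i|T_x^\dagger|\psi\rangle,\qquad |w_i\rangle=T_{z_i/k}|n\rangle .
\end{equation}
This is $\psi(x+z_i/k)$, parallel transported to $x$. Tile the plane with squares $S$ of side $k$. Let $A_S$ be the mean of $|\psi|^2$ over $S$. Let $\mu_S$ be the distribution of $e^{i\theta}\Psi(x)\in\mathbb C^r$ when $x\in S$ and the phase $\theta$ are uniformly random. Berry's conjecture with an envelope says that $\mu_S$ is close to $\gamma_{A_S}$, where $\gamma_A$ is the circular complex Gaussian with covariance $AJ$ and $J_{ij}=J_0(|z_i-z_j|)$. We measure the error by
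\begin{equation}
D_S(\psi)=|S|\,W(\mu_S,\gamma_{A_S})^2 ,
\end{equation}
where $W$ is the quadratic Wasserstein distance. Equivalently, $D_S$ is the weight of $\psi$ in $S$ times the squared distance between $\gamma_1$ and the distribution of the normalized amplitudes.

Our result is the following. {\it For each $\epsilon>0$ there is a constant $C_\epsilon$ with this property for all large $n$. Some squares can be declared exceptional, depending on $V$ but not on the state, so that each square is exceptional with probability at most $\exp(-n^{1/4})$ and, almost surely,
\begin{equation}
{\sum_S}'D_S(\psi)\le\epsilon\|\psi\|^2+C_\epsilon\|(H-E)\psi\|^2
\label{main}
\end{equation}
for every real $E$ and every $\psi$ in the domain of $H$. The prime omits the exceptional squares.}

Gaussian eigenvectors have been established for Wigner matrices \cite{by} and for the square lattice plus a GUE matrix \cite{mv}. The closest precedent in form is the theorem on approximate eigenvectors of random regular graphs \cite{bs}. For local random potentials, Gaussian waves have been obtained for propagated states \cite{iv}. Delocalization, quantum unique ergodicity and GOE level statistics have been obtained for the Anderson model in a box whose size is polynomial in the inverse disorder strength \cite{yy}. We know of no published proof of the Gaussian law for eigenfunctions of a local potential in a sample of arbitrary size. Eq.~(\ref{main}) holds at all energies, whether or not $\psi$ is localized.

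The idea of the proof is that no part of a state of sharp energy can be predicted from a small amount of information. Such a state is close to a difference of two dependent Gaussian vectors, and any such difference turns out to be locally Gaussian.

We first collect some facts. Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Unless we say otherwise, $C$ depends only on the $z_i$, while $c>0$ may depend on any parameter except $n$. The standard identities \cite{folland}
\begin{equation}
\int\frac{dq}{2\pi}|{\rm Tr}\,OT_q|^2=\|O\|_2^2,\qquad
\int\frac{dx}{2\pi}e^{-iq\wedge x}\,T_x|w'\rangle\langle w|T_x^\dagger=\langle w|T_q^\dagger|w'\rangle\,T_q
\label{moyal}
\end{equation}
show that $\psi\mapsto\Psi_i$ is an isometry. They also show that the map $\cS(O)=\EE\,HOH=\int\frac{dq}{2\pi}F^2\,T_qOT_q^\dagger$ obeys $\cS(T_p)=F(p)^2T_p$, and in particular $\cS(1)=1$. We have $\int q^2F^2dq=4\pi k^2$, and $F(p/k)\to J_0(|p|)$ as $n\to\infty$. The classical bounds on Laguerre functions (Lemma 1.5.3 of \cite{thang}) give
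\[
F^2\le\frac C{k|q|}\quad(|q|\le k),\qquad
F^2\le C\min\Big(k^{-4/3},\,k^{-3/2}\big|2k-|q|\big|^{-1/2}\Big)\quad(k\le|q|\le3k),
\]
and $F^2\le Ce^{-cq^2}$ for $|q|\ge3k$. Hence, for $\Lambda\ge1$ and unit vectors $u,u'$,
\begin{equation}
\int_{F^2>\Lambda/n}\!F^2dq\le\frac C\Lambda,\qquad
\sup_{|q|\ge\Lambda/k}F^2\le\frac C\Lambda+o(1),\qquad
\int F^2|\langle u|T_q|u'\rangle|^2dq\le\frac C{\sqrt n}.
\label{F}
\end{equation}
The last bound follows from the first, with $\Lambda=\sqrt n$, and Eq.~(\ref{moyal}).

We also use a theorem of Bandeira, Boedihardjo and van Handel (Theorem 2.1 and Corollary 2.2 of \cite{bbvh}). Let $X=X_0+\sum g_iX_i$ be a $d\times d$ matrix, with independent standard real Gaussians $g_i$. Let $X_{\rm free}=X_0\otimes1+\sum X_i\otimes(l_i+l_i^\dagger)$, where the $l_i$ are creation operators on the full Fock space, $l_i^\dagger l_j=\delta_{ij}$. Put
\[
\sigma^2=\max\Big(\Big\|\sum X_i^\dagger X_i\Big\|,\Big\|\sum X_iX_i^\dagger\Big\|\Big),\qquad
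v^2=\sup_{\|O\|_2=1}\sum|{\rm Tr}\,X_iO|^2,
\]
and $\Delta=C(v\sigma)^{1/2}(\log d)^{3/4}$. If $X$ is Hermitian, its spectrum lies within $\Delta+Cvt$ of that of $X_{\rm free}$ with probability at least $1-e^{-t^2}$. If $X_0=0$, then $\|X_{\rm free}\|\le2\sigma$ and $\EE\|X\|\le2\sigma+\Delta$, whether or not $X$ is Hermitian.

Now fix $0<\eta<1$ and $K\ge10$, and let $M=\lceil K^2n\rceil$. Let $\Pi_N$ project onto $\cN<N$, and abbreviate $\Pi=\Pi_M$ and $\Pi_+=\Pi_{n^4}$. Let $H^\flat$ be the part of $H$ that comes from those $q$ with $F^2\le1/(\eta^2n)$. Define the cutoffs $B=(1-\cN/M)\Pi$ and $G=(1+\cN/M)^{-1}$. We claim that, outside an event of probability $e^{-c\sqrt n}$,
\begin{equation}
\|H\Pi\|\le2+\eta,\qquad\|(H-H^\flat)\Pi\|\le C\eta,\qquad
\|[H,B]\psi\|\le\frac CK\|G\psi\|\ \text{ for all }\psi .
\label{norms}
\end{equation}

To see this, note that each of $H\Pi$, $(H-H^\flat)\Pi$ and $[H,B]\Pi_{4M}$ has the form $X=\int\frac{dq}{\sqrt{2\pi}}\,\xi FO_q$, and has $\sigma^2\le\int\frac{dq}{2\pi}F^2\|O_q\|^2$. This bound is $1$, $C\eta^2$ and $C/K^2$ respectively. In the last case we used $\|[a,B]\|\le M^{-1/2}$, which gives $\|[T_q,B]\|\le\sqrt2|q|M^{-1/2}$. The mean of $\cN$ in $T_q|j\rangle$ is $j+q^2/2$, so
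\begin{equation}
\EE\|(1-\Pi_+)H\Pi\|_2^2\le M(M+k^2)/n^4\to0 .
\label{cut}
\end{equation}
In estimating $\EE\|X\|$ we may therefore take $d=n^4$. The modes with $F^2\le n^{-1/2}$ have $v\le2n^{-1/4}$ by Eq.~(\ref{moyal}). The others have $v\le2$ and $\sigma\le Cn^{-1/4}$ by Eq.~(\ref{F}). Thus $\EE\|X\|$ is at most twice our bound on $\sigma$, plus $o(1)$. By the last part of Eq.~(\ref{F}), $\|X\|$ has Lipschitz constant $Cn^{-1/4}$ as a function of the noise, and Gaussian concentration gives the stated probability.

It remains to bound $BH(1-\Pi_{4M})$. For $j<M$ and any integer $\nu$,
\[
\sum_ll(l-1)\cdots(l-\nu+1)\,|\langle l|T_q|j\rangle|^2=\|(a+\alpha)^\nu|j\rangle\|^2\le(\sqrt M+|\alpha|)^{2\nu}.
\]
For $|q|\le3k$ the right side is at most $(2M)^\nu$. Taking $\nu=\lfloor\sqrt n\rfloor$ gives $\sum_{l\ge4M}(1+l/M)^2|\langle l|T_q|j\rangle|^2\le64(2/3)^\nu$. For $|q|>3k$ take $\nu=2$ and use the decay of $F$. It follows that $\EE\|BH(1-\Pi_{4M})G^{-1}\|_2^2\le e^{-c\sqrt n}$. Markov's inequality and $\Pi_{4M}\le25G^2$ complete the proof of Eq.~(\ref{norms}).

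The next step is a constraint that all states of sharp energy obey. Let
\[
p_E(x)=1-x^3-(E^2-1)(x-x^2)=(1-x)\left[(1+x)^2-E^2x\right].
\]
{\it Fix $C_0$, an energy $|E|\le2$, and a Hermitian $O$ with $\|O\|\le1$. With probability at least $1-e^{-cn}$, uniformly in $O$, every unit vector $\phi\in{\rm Ran}\,\Pi$ with $\|(H^\flat-E)\phi\|\le C_0\eta$ satisfies}
\begin{equation}
\big|\langle\phi|\,p_E(\cS)(O)\,|\phi\rangle\big|\le C\sqrt\eta .
\label{eth}
\end{equation}
Here $C$ depends only on $C_0$.

We begin with the free model. Expand $H=\sum g_iH_i$ and set $\ell=\sum H_i\otimes l_i$. Then $H_{\rm free}=\ell+\ell^\dagger$ and $\ell^\dagger O\ell=\cS(O)$, so $\ell$ is an isometry. Let $\phi$ be a unit vector with $\|(\ell+\ell^\dagger-E)\phi\|=y\le1$. The norms of $(\ell-E/2)\phi$ and $(\ell^\dagger-E/2)\phi$ are at most 2 and differ by at most $y$. Their squares differ by $\|(1-\ell\ell^\dagger)\phi\|^2$, which is therefore at most $4y$. Since
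\[
\ell^2-E\ell+1=\ell(\ell+\ell^\dagger-E)+(1-\ell\ell^\dagger),
\]
the vectors $\phi_j=\ell^j\phi$ obey $\phi_{j+2}-E\phi_{j+1}+\phi_j=O(\sqrt y)$. Put $s_j=\langle\phi_j|O|\phi_j\rangle=\langle\phi|\cS^j(O)|\phi\rangle$. Expressing $\phi_3$ and $\phi_0$ through $\phi_1$ and $\phi_2$ gives $s_3-s_0=(E^2-1)(s_2-s_1)+O(\sqrt y)$. That is, $|\langle\phi|p_E(\cS)(O)|\phi\rangle|\le C\sqrt y$. This also holds for $y>1$, because $\|p_E(\cS)(O)\|\le8$.

To transfer this to $H^\flat$, let $O_0=\Pi\,p_E(\cS)(O)\,\Pi$ and $R=\Pi_+(H^\flat-E)\Pi$. By Eqs.~(\ref{F}) and (\ref{cut}), $R_{\rm free}$ is within $C\eta$ of $(H_{\rm free}-E)\Pi$ in norm. Since $\sqrt{1+t}\le2(1+t^2)$, we get
\[
\pm O_0\le C_1\sqrt\eta+\lambda^2R_{\rm free}^\dagger R_{\rm free},\qquad\lambda^2=C_1\eta^{-3/2}.
\]
Now linearize, as in \cite{ht}. The matrix
\[
X(\tau)=\begin{pmatrix}\tau\mp O_0&\lambda R^\dagger\\ \lambda R&-1\end{pmatrix}
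\]
is invertible exactly when its Schur complement $\tau\mp O_0+\lambda^2R^\dagger R$ is. For $2C_1\sqrt\eta\le\tau\le9$, the inverse of $X_{\rm free}(\tau)$ is bounded by a constant depending only on $\eta$. Also $v\le C\lambda/(\eta\sqrt n)$. Apply the theorem of \cite{bbvh}, with $t=c\sqrt n$, on a fine finite grid of values of $\tau$. With probability $1-e^{-cn}$, $X(\tau)$ is then invertible on the whole interval. The Schur complement is positive at $\tau=9$, so it is positive at $\tau=2C_1\sqrt\eta$. This proves Eq.~(\ref{eth}).

We turn to the source of the Gaussian statistics. The tool is the observation process of stochastic localization \cite{eldan}. Let $u$ be a random vector, or a finite list of them, in ${\rm Ran}\,\Pi$, and let $\cE$ be a $\sigma$-field. Observe $Y_t=tu+Z_t$, where $Z$ is a standard complex Brownian motion independent of $u$ and $\cE$. Let $\cF_t$ be generated by $\cE$ and by $Y$ up to time $t$, and put $m_t=\EE[u|\cF_t]$. Given $\cE$, the mutual information between $u$ and these observations is at most $t\,\EE\|u\|^2$. By the innovation theorem \cite{ls}, $Y_t-\int_0^tm_\tau d\tau$ is an $\cF_t$-Brownian motion. Comparing increments over $[t,t+s]$ gives
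\begin{equation}
u+s^{-1/2}g'=s^{-1/2}\tilde g+\bar m,\qquad\bar m=\frac1s\int_t^{t+s}m_\tau\,d\tau .
\label{innov}
\end{equation}
Both $g'$ and $\tilde g$ are standard complex Gaussian and independent of $\cF_t$, and $g'$ is independent of $(u,\cE)$.

Fix a region $\cW$ made of a bounded number of squares $S$, and cut each square into cells $Q$ of side $\delta k$. For a given state define $\mu_Q$ like $\mu_S$, and let $\gamma_Q$ be the centered Gaussian with the same covariance. {\it Let $\chi$ be a fixed multiple of the difference of two standard Gaussian vectors in ${\rm Ran}\,\Pi$, with any joint law. Then, for the state $\chi$,}
\begin{equation}
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\,\EE\sum_{Q\subset\cW}|Q|\,W(\mu_Q,\gamma_Q)^2=0 .
\label{gauss}
\end{equation}
This resembles the property studied in \cite{lpt}, that all ergodic self-joinings of certain Gaussian systems are Gaussian. In its proof, constants may depend on $K$, $\cW$ and the moments involved.

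Call a random vector $u\in{\rm Ran}\,\Pi$ tame if each moment of $\langle w|u\rangle$ is bounded uniformly in $n$ and in unit vectors $w$. Standard Gaussian vectors are tame, and so are conditional expectations of tame vectors. A tame vector has $\EE\|u\|^2\le Cn$. Let $\langle\cdot\rangle_Q$ denote the average over $x\in Q$ and $\theta$, and let $\kappa$ denote a joint cumulant for this average. In each argument of $\kappa$, a vector $u$ stands for one of the fields $e^{i\theta}\langle w_i|T_x^\dagger|u\rangle$ or its conjugate.

Call a quantity negligible if its absolute value, averaged over cells and over all randomness, vanishes in the double limit of Eq.~(\ref{gauss}). By H\"older's inequality, this average of $|\kappa|$ is at most a constant times the product of the $L^{p_i}$ norms of the arguments, whenever $\sum1/p_i\le1$. These norms are taken over $x\in\cW$ and all randomness.

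We prove the following statement by induction on $j$.

$(*)_j$: {\it Let $g$ be standard Gaussian and independent of $\cE$. Let $h_1,\dots,h_b$ be tame and $\cE$-measurable, and let $u_1,\dots,u_j$ be any tame vectors. If $b+j\ge2$, then $\kappa(g,h_1,\dots,h_b,u_1,\dots,u_j)$ is negligible.}

For $j=0$, every term of $\kappa$ has a factor $\langle gh\rangle_Q$, where $h$ is a product of some of the $h_i$. Given $\cE$, this factor has mean zero. By Eq.~(\ref{moyal}) its variance is at most $2\pi\langle|h|^2\rangle_Q/|Q|$, which tends to zero.

For $j=1$, the terms in which $g$ and $u$ lie in different averages are negligible for the same reason. The other terms add up to the cumulant of the single variable $gu$ with $h_1,\dots,h_b$. It is therefore enough to show that $\langle guh\rangle_Q-\langle gu\rangle_Q\langle h\rangle_Q$ is negligible for each product $h$. By tameness we may truncate $h$ so that it is bounded. After the $\theta$ average, the quantity either vanishes or takes one of two forms, up to conjugation:
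\[
\big\langle(h-\langle h\rangle_Q)\,g\,u^*\big\rangle_Q\qquad\text{or}\qquad\langle h\,g\,u\rangle_Q .
\]
Here $g$, $u$ and $h$ now denote functions of $x$ alone.

The sum over cells of $|Q|$ times the absolute value is at most $2\max|\int\tilde h\,gu^*|$ or $2\max|\int\tilde h\,gu|$. Here $\tilde h$ equals $h-\langle h\rangle_Q$ or $h$, multiplied on each cell by $\pm1$ or $\pm i$, and the maximum is over these finitely many choices. Each integral is at most $\|u\|\,\|\Gamma g\|$, where $\Gamma$ is an $\cE$-measurable operator with $\|\Gamma\|\le2\pi\sup|\tilde h|$. By Gaussian concentration, $\max\|\Gamma g\|$ exceeds $\max\|\Gamma\|_2$ by an amount bounded in mean square as $n\to\infty$. Since $\int|\tilde h|^2\le Cn$, it suffices to show that $\|\Gamma\|_2^2/\int|\tilde h|^2\to0$.

In the first case $\Gamma=\int dx\,\tilde h\,T_x|w'\rangle\langle w|T_x^\dagger$. By Eq.~(\ref{moyal}), $\|\Gamma\|_2^2$ is a constant times the integral of the squared Fourier transform of $\tilde h$ against $F(q+O(1/k))^2$. Since $\tilde h$ has zero mean on each cell, Poincar\'e's inequality shows that at most a fraction $C(\Lambda\delta)^2$ of $\int|\tilde h|^2$ lies at $|q|\le\Lambda/k$. Eq.~(\ref{F}) bounds the rest, and we take $\Lambda=\delta^{-1/2}$.

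In the second case
\[
\|\Gamma\|_2^2=\int dx\,dy\,\tilde h(x)\tilde h(y)^*e^{\pm ix\wedge y}\varphi(x-y),\qquad|\varphi|=F^2 .
\]
This is a twisted convolution, whose norm on $L^2$ is at most $C(\int|\varphi|^2)^{1/2}$ \cite{folland}. By Eq.~(\ref{F}), $\int F^4\le Cn^{-1/2}$. This proves $(*)_1$.

For $j\ge2$, apply Eq.~(\ref{innov}) to the list $u=(g,u_1,\dots,u_j)$. Fix $0<s<t_0$. The function $\EE\|m_t\|^2$ is increasing and at most $Cn$. Hence for some $t\le t_0$ it increases by at most $Cns/t_0$ over $[t,t+s]$. The tame vector $u'=\bar m-m_t$ then has $L^2$ norm at most $C(s/t_0)^{1/2}$. Interpolation with $L^{10}$ bounds its $L^{5/2}$ norm by $C(s/t_0)^{3/8}$.

The components of $g'$ are independent of each other and of $(u,\cE)$. By $(*)_0$, replacing $u$ by $u+s^{-1/2}g'$ changes $\kappa$ negligibly. Now substitute $s^{-1/2}\tilde g+m_t+u'$ and expand by multilinearity. There are three kinds of terms.

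(i) A term with at least one component of $\tilde g$ and at most $j-1$ components of $u'$ is negligible by induction. To see this, single out one component of $\tilde g$, and take for the $\sigma$-field the one generated by $\cF_t$ and the other components.

(ii) A term with one component of $\tilde g$ and $j\ge2$ components of $u'$ is at most $Cs^{-1/2}(s/t_0)^{3/4}$ on average. This is H\"older's inequality with two exponents equal to $5/2$.

(iii) The terms without $\tilde g$ add up to $\kappa(h_1,\dots,h_b,\bar m)$. The first component of $\bar m$ is an average of $\EE[g|\cF_\tau]$ with $\tau\le2t_0$. The squared mean of any distribution is at most its relative entropy with respect to the standard complex Gaussian. So the information bound gives $\EE\|\EE[g|\cF_\tau]\|^2\le Ct_0n$, and this contribution is at most $C\sqrt{t_0}$ on average.

Letting $s\to0$ and then $t_0\to0$ proves $(*)_j$.

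Now expand any cumulant of $\chi$ of order at least three in the two Gaussian vectors. Each term is negligible by $(*)_j$ with trivial $\cE$. The first cumulants vanish by the $\theta$ average, and all moments of $\mu_Q$ are bounded in expectation. A Gaussian is determined by its moments, so $W(\mu_Q,\gamma_Q)\to0$ in probability for a uniformly chosen cell. Uniform integrability then gives Eq.~(\ref{gauss}).

We can now prove a local form of our result. {\it For each $\epsilon>0$ there is an $\eta>0$ such that, for every $K$, all large $n$, and any position of the tiling, the following holds outside an event of probability $\exp(-n^{1/3})$:}
\begin{equation}
\sum_SD_S(\phi)\le\epsilon\|\phi\|^2\quad\text{\it whenever }\phi\in{\rm Ran}\,\Pi\text{ \it and }\|(H-E)\phi\|<\eta\|\phi\|\text{ \it for some }E .
\label{local}
\end{equation}

Suppose this fails for arbitrarily small $\eta$, each time for some $K$ and infinitely many $n$. Fix such an $\eta$ and $K$. Use Eq.~(\ref{norms}), and round $E$ to a grid of spacing $\eta$ in $[-2,2]$. Along a subsequence we obtain a fixed $E$, and events of probability at least $\exp(-2n^{1/3})$ on which a measurably chosen $\phi\in{\rm Ran}\,\Pi$ satisfies
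\begin{equation}
\|\phi\|^2=n,\qquad\|(H^\flat-E)\phi\|\le C_0\eta\sqrt n,\qquad\sum_SD_S(\phi)>\epsilon n .
\label{bad}
\end{equation}
Condition on these events, and observe $u=\phi$ with trivial $\cE$.

We first show that $m_s$ is small. Take $O$ to be the projector onto $m_s$. By Eq.~(\ref{F}), $\|\cS(O)\|\le Cn^{-1/2}$, so $p_E(\cS)(O)=O+o(1)$. If $V$ were an unconditioned white noise independent of the observations, Eq.~(\ref{eth}) would fail for this $O$ with probability at most $e^{-cn}$. The true joint law of $V$ and the observations has relative entropy at most $sn+2n^{1/3}$ with respect to that product law. By the entropy inequality, the true failure probability is therefore at most $s/c+o(1)$. When Eq.~(\ref{eth}) holds, $|\langle m_s|\phi\rangle|\le C\eta^{1/4}n$, and in any case $|\langle m_s|\phi\rangle|\le n$. Choosing $s=c\eta^{1/4}$ gives
\[
\EE\|m_s\|^2=\EE\langle m_s|\phi\rangle\le C\eta^{1/4}n .
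\]
Eq.~(\ref{innov}) with $t=0$ now says that $\phi=\chi+\bar m$, with $\chi=s^{-1/2}(\tilde g-g')$ and $\EE\|\bar m\|^2\le C\eta^{1/4}n$.

Since $\int x^2|\Psi|^2\le C(M+n)n$, we can choose $\cW$ so that $\int|\Psi|^2\le\eta n$ outside it. The distance between two centered Gaussians is at most the distance between any two centered distributions with those covariances \cite{gelbrich}. So Eq.~(\ref{gauss}) gives a $\delta$ such that, for large $n$ and with probability at least $1/2$, the state $\phi$ obeys
\begin{equation}
\sum_{Q\subset\cW}|Q|\,W(\mu_Q,\gamma_Q)^2\le C\eta^{1/4}n .
\label{cells}
\end{equation}

It remains to identify the covariances. Take a sequence of real Schwartz functions $\zeta$ that is dense in the unit ball of $C_0(\mathbb R^2)$, and let
\[
O_\zeta=\int\frac{dx}{2\pi}\,\zeta(x/k)\,T_x|0\rangle\langle0|T_x^\dagger,\qquad\|O_\zeta\|\le1 .
\]
Even after our conditioning, Eq.~(\ref{eth}) holds for the first $n$ of these with probability tending to one. For each $n$, select one realization for which this and Eq.~(\ref{cells}) both hold.

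In the variable $X=x/k$, the probability measures $|\langle0|T_x^\dagger|\phi\rangle|^2dx/(2\pi n)$ are tight. Pass to a subsequence on which they converge to some $\rho$ and the rescaled tiling converges. By Eq.~(\ref{moyal}),
\[
\langle\phi|T_{p/k}|\phi\rangle/n\to\int e^{-ip\wedge X}\rho(dX),\qquad
\langle w_i|T_{p/k}^\dagger|w_j\rangle\to J_0(|p+z_i-z_j|).
\]
Let $\omega$ be the uniform probability measure on the unit circle, and let $\omega_{ij}=e^{-i(z_i-z_j)\wedge X}\omega$, which has total mass $J_{ij}$. It follows that $\Psi_i\Psi_j^*\,dx/n$ converges weakly to $\omega_{ij}*\rho$. These limits give no weight to cell boundaries. Likewise $\cS$ becomes convolution with $\omega*\omega$, which has an integrable density. Eq.~(\ref{eth}) therefore gives, in total variation norm,
\[
\|\rho-U_E*\rho\|\le C\sqrt\eta,
\]
where $U_E\in L^1$ has Fourier transform $1-p_E(J_0^2)$.

Now let $\eta\to0$ along a sequence on which $E$ converges, and let $U$ be the $L^1$ limit of $U_E$. Then $\|\rho-U*\rho\|\to0$. We claim that $\|\Omega*\rho\|\to0$ for every finite measure $\Omega$ of total mass zero. We may replace $\Omega$ by $\Omega*U$, which is integrable and has zero integral. Such a function is an $L^1$ limit of functions whose transforms have compact support away from the origin \cite{rudin}. Away from the origin $p_E(J_0^2)>0$, because $J_0^2<1$ and $|E|\le2$. By Wiener's lemma \cite{rudin}, each approximant therefore has the form $f'-f'*U$ with $f'\in L^1$. This proves the claim.

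Apply the claim to $\omega_{ij}-J_{ij}\omega$, and to $\omega^y-\omega$, where $\omega^y$ is $\omega$ shifted by $|y|\le2$. The convergence is uniform in $y$, since translation is continuous in $L^1$. Let $\Sigma_Q$ be the covariance of $\mu_Q$. Comparing each cell with the other cells of its square gives
\[
\limsup_n\frac1n\sum_{S\subset\cW}\sum_{Q\subset S}|Q|\,{\rm Tr}\,|\Sigma_Q-A_SJ|
\le C\sum_{ij}\|(\omega_{ij}-J_{ij}\omega)*\rho\|+C\sup_{|y|\le2}\|(\omega^y-\omega)*\rho\| .
\]
The right side does not involve $\delta$, and it tends to zero with $\eta$. The Powers--St{\o}rmer inequality \cite{ps} gives $W(\gamma_Q,\gamma_{A_S})^2\le{\rm Tr}\,|\Sigma_Q-A_SJ|$. Also $D_S\le\sum_{Q\subset S}|Q|\,W(\mu_Q,\gamma_{A_S})^2$ by convexity. Outside $\cW$ we use the trivial bound $D_S\le C\int_S|\Psi|^2$. Together with Eq.~(\ref{cells}), these contradict Eq.~(\ref{bad}) for small $\eta$, and Eq.~(\ref{local}) is proved.

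To pass from Eq.~(\ref{local}) to Eq.~(\ref{main}), we cut the state into pieces. Let $B_y=T_yBT_y^\dagger$ and $G_y=T_yGT_y^\dagger$. Write $B=\int b(q)T_q\,dq$ and $\beta(x)=\int b(q)e^{-iq\wedge x}dq$, and put $\Theta=\int|\beta|^2=2\pi\|B\|_2^2$. Eq.~(\ref{moyal}), with $\|B\|_2^2\ge M/3$ and $\|[a,B]\|_2\le1$, gives
\[
\int B_y^2\,dy=\Theta,\qquad\int G_y^2\,dy\le C\Theta,\qquad\int q^2|b|^2\le\frac6M\int|b|^2 .
\]
Call $y$ good if Eqs.~(\ref{norms}) and (\ref{local}) hold with the origin moved to $y$. By translation invariance this fails with probability at most $2\exp(-n^{1/3})$. Let $\psi$ be a finite combination of the $|j\rangle$. For almost every good $y$, Eq.~(\ref{local}) and the trivial bound give
\begin{equation}
\sum_SD_S(B_y\psi)\le\epsilon\|B_y\psi\|^2+C\eta^{-2}\left(\|B_y(H-E)\psi\|^2+K^{-2}\|G_y\psi\|^2\right).
\label{piece}
\end{equation}

Let $\Psi^y$ be the field of $B_y\psi$, and let $x_S$ be the center of $S$. For $x\in S$,
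\[
\Psi_i^y(x)-\beta(x_S-y)\Psi_i(x)=\int\frac{dq}{\sqrt{2\pi}}\,b(q)e^{iq\wedge y}
\langle w_i|\left(e^{-iq\wedge x}T_q-e^{-iq\wedge x_S}\right)T_x^\dagger|\psi\rangle .
\]
We have $\|(T_q^\dagger-1)w_i\|\le Ck|q|$ and $|x-x_S|\le k$. Plancherel's theorem in $y$ and Eq.~(\ref{moyal}) in $x$ then give
\begin{equation}
\int dy\sum_S\int_S\big|\Psi^y-\beta(x_S-y)\Psi\big|^2\le CK^{-2}\Theta\|\psi\|^2 .
\label{compare}
\end{equation}

Declare $S$ exceptional if the good $y$ contribute less than half of $\int|\beta(x_S-y)|^2dy$. By Markov's inequality this has probability at most $4\exp(-n^{1/3})\le\exp(-n^{1/4})$. As a function of the field on $S$, $D_S^{1/2}$ is homogeneous of degree one and Lipschitz in $L^2(S)$. Hence
\[
|\beta(x_S-y)|^2D_S(\psi)\le2D_S(B_y\psi)+C\int_S\big|\Psi^y-\beta(x_S-y)\Psi\big|^2 .
\]
Sum this over the squares that are not exceptional, and integrate over good $y$. Eqs.~(\ref{piece}) and (\ref{compare}) yield
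\[
{\sum_S}'D_S(\psi)\le C\left(\epsilon+\eta^{-2}K^{-2}\right)\|\psi\|^2+C\eta^{-2}\|(H-E)\psi\|^2 .
\]
Since $\eta$ does not depend on $K$, we may take $K$ large and rename $\epsilon$. Both sides are continuous in the graph norm of $H$, so Eq.~(\ref{main}) follows.

We can now recover Eq.~(\ref{prig}). Take $r=2$ and $v_i=|\psi(x+z_i/k)|^2/A_S$. Integrating $\gamma_1$ over the two phases, as in \cite{sred}, gives Eq.~(\ref{prig}) with $f=J_0(|z_2|)$. For any normalized eigenfunction, the ordinary squares on which the normalized amplitudes are farther than $\epsilon^{1/4}$ from $\gamma_1$ carry weight at most $\sqrt\epsilon$. A given region of at most $\exp(n^{1/5})$ squares contains no exceptional square, with probability tending to one.

The same conclusion holds for a finite sample of any large size, with Hamiltonian $\Pi_NH\Pi_N$. Its $N$ eigenfunctions satisfy $\sum\|(H-E)\psi\|^2=\|(1-\Pi_N)H\Pi_N\|_2^2$. The mean of this sum is $o(N)$ as $N\to\infty$, by Chebyshev's inequality, because the variance of $\cN$ in $T_q|j\rangle$ is $(j+\frac12)q^2$. The sum of $|\Psi|^2$ over all eigenfunctions does not depend on $V$, so its mean integral over the exceptional squares is at most $rN\exp(-n^{1/4})$. Thus, as $N\to\infty$ at fixed large $n$, the expected fraction of eigenfunctions that violate $\sum_SD_S\le3\epsilon$, with no square omitted, is at most $C\epsilon^{-1}\exp(-n^{1/4})$.

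These results concern convergence of distributions rather than of densities, and we have not obtained a rate in $n$. They do not determine the law of the envelope $A_S$, nor do they exclude that a particular state in a very large sample has its weight on the exceptional squares. The time-reversal invariant case is not treated here.

\end{document}
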